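\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{preview}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cl}{\mathfrak C_\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Rigidity of percolation universality classes\\ on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the hierarchical lattices generated by one rule graph according to the scaling limit of critical Bernoulli percolation. Two lattices have locally the same limit if and only if they embed quasi-isometrically in each other, and if and only if suitable powers of their rules are cyclic rotations of one another. Large-scale geometry therefore determines critical behaviour, although multiplicative dimensions do not. We also prove that the log-periodic amplitudes of the correlation length and the free energy are nonconstant on every such lattice, and that the asymptotics of the correlation length alone determine the renormalisation map up to iteration and polynomial semiconjugacy. In particular, commensurability of scales, which Neroli disproved for classes defined by critical exponents, holds for classes defined by scaling limits or by the correlation length.
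\end{abstract}

\tableofcontents

\section{Introduction}

A hierarchical lattice is built from one edge by repeatedly substituting a fixed two-terminal graph for every edge. Percolation on it can be renormalised exactly. This makes it a natural test of the universality hypothesis, which says that critical behaviour depends only on large-scale geometry.

The first tests were discouraging. In the 1980s, Hu~\cite{Hu} and Hauser and Saxena~\cite{HS} found that the usual geometric parameters do not determine the critical exponents. Halberstam and Hutchcroft~\cite{HH} later saw the same failure numerically on other fractals. It remained unclear what the right geometric criterion is, or whether there is one.

Hambly and Kumagai~\cite{HK} constructed the scaling limit of the critical cluster on the diamond lattice. Alves, Baldasso, Moreira and Teixeira~\cite{ABMT} and Neroli~\cite{N} recently developed the theory for general rules. Neroli sorts lattices by four exponents $(\beta,\nu,\delta,\eta_{\mathrm{av}})$ and proves two negative results. No family of dimensions that are multiplicative under substitution determines these exponents. Moreover, equal exponents do not force the length scales $\ell_1,\ell_2$ to be \emph{commensurate}, that is, to have a common power.

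That paper asks which finer quantities detect the discrete scale, and whether universality has a structural description in terms of substitutions \cite[Section~5.2, Problems 2 and 3]{N}. We give such a description for the classes defined by the full scaling limit, and we show that the correlation length and the free energy always detect the scale.

\subsection{Two key pairs}

Write $Y\circ Z$ for the graph obtained by substituting $Y$ for each edge of $Z$. Let $\mathsf P$ be the two-edge path, and let $\triangle$ be a triangle with two terminals. The rules $\mathrm{Tie}=\triangle\circ\mathsf P$ and $\mathrm{Gem}=\mathsf P\circ\triangle$ of~\cite{N} have different critical points but equal exponents. The reason can be seen in the graphs: subdividing all edges of the $n$th Tie graph produces two $n$th Gem graphs in series. Their correlation lengths even satisfy $\xi_{\mathrm{gem}}(p)=2\xi_{\mathrm{tie}}(p^2)$.

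The rules $R_{19}$ and $R_{661}$ of \cite[Theorem~5.4]{N} also have equal exponents, but their scales are $19^{100}$ and $661^{100}$. Here the graphs were tuned to satisfy finitely many equations.

We show that the mechanism behind the first pair is the only way for two scaling limits to agree. The second pair is separated by the scaling limit, by the correlation length and by the free energy.

\subsection{Lattices and observables}

\begin{definition}
A \emph{network} is a finite connected loopless multigraph with two distinct terminals, in which every edge lies on a simple path between the terminals. It is \emph{symmetric} if an involution of its vertices preserves edge multiplicities and exchanges the terminals. A \emph{classical rule} is a simple symmetric network $R$ whose terminal distance $\ell$ and minimum terminal edge cut are both at least two.
\end{definition}

These are the rules of \cite[Definition~1.2]{N}. Put $m:=|E(R)|$ and $\Xi^n:=R^{\circ n}$. The graphs $\Xi^n$, with distances divided by $\ell^n$, converge to a compact space $K$ of dimension $\log m/\log\ell$.

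For a network $Z$, let $\varphi_Z(p)$ be the probability that bond percolation connects its terminals. Then $\varphi_{Y\circ Z}=\varphi_Z\circ\varphi_Y$. Write $\varphi:=\varphi_R$, and $\varphi^n$ for its $n$th iterate. The polynomial $\varphi$ has degree $m$ and a unique fixed point $p_c\in(0,1)$, with $\lambda:=\varphi'(p_c)>1$. Orbits in $[0,p_c)$ tend to $0$, and orbits in $(p_c,1]$ tend to $1$. See \cite[Theorem~2.4, Corollary~2.5, Lemma~4.8]{N}.

Since $\varphi(p_c)=p_c$, critical configurations on all the $\Xi^n$ can be coupled so that an edge is open exactly when the copy of $R$ replacing it is crossed. Condition on the edge of $\Xi^0$ being open. The terminal clusters then have increasing vertex sets. The closure $\cl\subseteq K$ of their union is the \emph{critical scaling limit} \cite[Theorem~2.9]{N}.

The correlation length is defined for $0<p<p_c$ by
\[
\xi(p)^{-1}:=-\lim_{n\to\infty}\ell^{-n}\log\varphi^n(p).
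\]
The free energy $\kappa(p)$ is the limiting mean number of clusters per vertex. When two rules are compared, indices $1$ and $2$ distinguish these objects.

\subsection{Main results}

Section~\ref{s:class} proves the classification.

\begin{preview}{t:class}
For classical rules $R_1,R_2$, the following are equivalent: their critical scaling limits are locally the same; their lattices embed quasi-isometrically in each other; and
\[
R_1^{\circ a}=Y\circ Z,\qquad R_2^{\circ b}=Z\circ Y
\]
for some integers $a,b\ge1$ and symmetric networks $Y,Z$.
\end{preview}

The universality hypothesis thus holds on these lattices, and so does its converse. In particular, the critical exponents are quasi-isometry invariants.

Near $p_c$, both $\xi$ and the singular part of $\kappa$ are powers of $|p-p_c|$ multiplied by amplitudes that are periodic in $\log|p-p_c|$. Whether such amplitudes really oscillate is a question going back to Derrida, Itzykson and Luck~\cite{DIL}. Section~\ref{s:amp} settles it for $\xi$ and $\kappa$.

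\begin{preview}{t:osc}
On every classical lattice, the amplitude of the correlation length is nonconstant, and so are the amplitudes of the free energy on both sides of $p_c$.
\end{preview}

Section~\ref{s:rigid} shows that the first of these amplitudes carries much more than its period.

\begin{preview}{t:xi}
Two classical lattices satisfy $\xi_1(p_{c,1}-t)\sim C\xi_2(p_{c,2}-ct)$ as $t\downarrow0$, for some $c,C>0$, if and only if iterates of $\varphi_1$ and $\varphi_2$ are polynomial factors of one polynomial, with matching critical fixed points and orientations. In that case the scales are commensurate and the ambient dimensions agree.
\end{preview}

We do not classify the classes defined by four exponents. Each of them is a union of the classes in Theorem~\ref{t:class}, and the union can be infinite (Corollary~\ref{c:exp}).

\section{Preliminaries: cells and modules}

Subsection~\ref{ss:cells} shows that the cells of $K$ can be recognised from its topology, up to a bounded change of level. Subsection~\ref{ss:mod} proves a uniqueness statement for decompositions of a network into pieces of equal size.

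\subsection{Cells of the scaling limit}\label{ss:cells}

We recall the structure of $K$ from the proof of \cite[Theorem~2.9]{N}. It is a geodesic space; write $D$ for its diameter. The vertex set $V_n$ of $\Xi^n$ is an $\ell^{-n}$-separated subset. Each edge of $\Xi^n$ spans a \emph{level-$n$ cell}, which is a copy of $K$ scaled by its \emph{size} $\ell^{-n}$. The terminals of the cell are the endpoints of the edge. The level-$n$ cells cover $K$ and meet only in terminals. A level-$(n+k)$ cell inside a level-$n$ cell is a \emph{depth-$k$ subcell} of it.

A path can leave a cell only through a terminal. For $n\ge1$ every vertex has degree at least two, so the boundary of a level-$n$ cell is exactly its pair of terminals. The $m^n$ cells and the at least $m^{n-1}$ points of $V_n$ show that $K$ has box dimension $\log m/\log\ell$.

\begin{lemma}\label{l:conn}
A level-$n$ cell stays connected after removing one of its terminals, or one point outside $V_{n+1}$.
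\end{lemma}
\begin{proof}
Let $x\ne z$ be points of the cell $c$. Choose a subcell containing $z$ but not $x$. The corresponding edge lies on a simple terminal path. This gives two disjoint chains of subcells, possibly reduced to points, joining its endpoints to the terminals of $c$. At most one chain contains $x$. Hence $z$ is joined to a terminal in $c\setminus\{x\}$, which proves the first assertion.

If $x\notin V_{n+1}$, then $x$ lies in only one depth-one subcell. No single edge separates the terminals of $R$, so the two terminals of $c$ are also joined in $c\setminus\{x\}$.
\end{proof}

\begin{lemma}\label{l:two}
Let $S\subseteq K$ be closed and without isolated points. If its boundary consists of two points at distance greater than $D\ell^{-n}$, then $S$ is a union of level-$(n+2)$ cells.
\end{lemma}
\begin{proof}
Suppose that $x\in\partial S$ is not in $V_{n+1}$. The level-$n$ cell $c$ containing $x$ is a neighbourhood of $x$, and it misses the other boundary point. By Lemma~\ref{l:conn}, $c\setminus\{x\}$ lies either in $S$ or in its complement. Then $x$ is an interior point or an isolated point of $S$, and both are impossible. Thus $\partial S\subseteq V_{n+1}$.

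Since $\ell\ge2$, a level-$(n+2)$ cell $c$ contains at most one point of $V_{n+1}$, which is then a terminal. Hence $c\setminus\partial S$ is connected, and $c\subseteq S$ whenever $c$ meets $S\setminus\partial S$. The last set is dense in $S$, so these cells cover $S$.
\end{proof}

\subsection{Modules of a network}\label{ss:mod}

Let $G$ be a network and let $M\subseteq E(G)$ be nonempty. An \emph{attachment} of $M$ is a vertex incident to $M$ that is either a terminal or incident to an edge outside $M$. Following a simple terminal path through an edge of $M$ produces two attachments. If there are exactly two, we call $M$ a \emph{module}. It is then a network with its attachments as terminals.

Given a partition of $E(G)$ into modules, the \emph{quotient} is the network obtained by replacing each module by one edge. We first recall a classical decomposition.

\begin{lemma}[Also see \cite{T,CE}]\label{l:dec}
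A network with at least two edges has a partition into proper modules $G_1,\dots,G_r$ of one of the following types.
\begin{itemize}[nosep]
\item[(S)] The $G_i$ are in series. Every module lies in one of them or is a union of consecutive ones.
\item[(P)] The $G_i$ are in parallel. Every module lies in one of them or is a union of some of them.
\item[(H)] Every proper module lies in one of the $G_i$.
\end{itemize}
\end{lemma}
\begin{proof}
If $G$ has a cut vertex, take its blocks, which are in series. Suppose that $M$ contains part but not all of a block, and also meets another block. Then $M$ has two attachments in the first block and one outside it, so it is not a module. Modules are connected, and (S) follows.

Call a \emph{branch} an edge joining the terminals, or a component of $G$ minus its terminals together with the incident edges. If there are several branches, take them. Suppose that $M$ contains part but not all of one branch, and meets another. Then $M$ has a nonterminal attachment in the first and two attachments in the second. This gives (P).

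In the remaining case take the maximal proper modules. The number $\tau$ of attachments satisfies
\[
\tau(M\cup M')+\tau(M\cap M')\le\tau(M)+\tau(M'),\qquad
\tau(M\setminus M')+\tau(M'\setminus M)\le\tau(M)+\tau(M'),
\]
as one checks vertex by vertex. If two distinct maximal proper modules $M,M'$ shared an edge, their union would be a module, and hence all of $E(G)$. Then $M$ and $M'\setminus M$ would split $G$ into two modules, in series or in parallel. This is excluded, so (H) holds.
\end{proof}

\begin{lemma}\label{l:unique}
Suppose that $E(G)$ is partitioned into modules with $k$ edges each. The vertex set of the quotient, as a subset of $V(G)$, and its edge multiplicities depend only on $G$ and $k$. In particular, the quotient is symmetric if $G$ is.
\end{lemma}
\begin{proof}
Use induction on $|E(G)|$, the case $k=|E(G)|$ being trivial. By Lemma~\ref{l:dec}, each $G_i$ with more than $k$ edges is a union of parts, and the induction hypothesis applies to it.

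The other $G_i$ are grouped into parts without being split. In type (H), each is itself a part. In type (S), each maximal run of them is cut into consecutive groups of $k$ edges, which can be done in only one way. In type (P), they contribute edges between the terminals, whose number is their total number of edges divided by $k$.

For the last assertion, compare the partition with its image under the involution.
\end{proof}

\section{Why large-scale geometry classifies}\label{s:class}

We say that the lattice of $R_1$ \emph{embeds quasi-isometrically} in that of $R_2$ if there are constants $L,A$ such that every $\Xi_1^n$ has a map $f$ to some $\Xi_2^{n'}$ with
\[
L^{-1}d(x,y)-A\le d(f(x),f(y))\le L\,d(x,y)+A .
\]

\begin{theorem}\label{t:class}
For classical rules $R_1,R_2$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There are $a,b\ge1$ and symmetric networks $Y,Z$ with $R_1^{\circ a}=Y\circ Z$ and $R_2^{\circ b}=Z\circ Y$.
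\item Each lattice embeds quasi-isometrically in the other.
\item Some nonempty open subsets of $K_1$ and $K_2$ are bi-Lipschitz equivalent.
\item The limits $\cl^{(1)},\cl^{(2)}$ can be coupled so that, almost surely, they have nonempty relatively open subsets which are isometric after rescaling.
\item They can be coupled so that, with positive probability, they have nonempty relatively open subsets which are bi-Lipschitz equivalent.
\end{enumerate}
\end{theorem}

Subsection~\ref{ss:blow} derives (iii) from (ii) or (v) by blowing up embeddings. Subsection~\ref{ss:rot} proves that (iii) implies (i).

Two steps are adapted from the Lipschitz theory of Cantor sets. The passage from an embedding to an equivalence follows the idea of~\cite{DWXX}. The search for a cell on which the map scales measure linearly is Cooper's argument in the appendix of~\cite{FM}. For dust-like sets, numerical invariants can be complete~\cite{XX}; here the two-point cuts retain the graph itself. Ostrovska and Ostrovskii~\cite{OO} proved an earlier non-embedding result for diamond and Laakso graphs.

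\subsection{From embeddings to local equivalences}\label{ss:blow}

\begin{lemma}\label{l:full}
Almost surely, for every nonempty relatively open $O\subseteq\cl$ and every $k$, there is a cell whose depth-$k$ vertices all lie in $O$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and a nested sequence of cells $c_n$ of level $n$ having $v$ as a terminal. Condition on the configuration at level $n$. Whether $c_n$ is open or closed, the subcell $c_{n+1}$ can be open, because one open edge does not cross $R$. So, with conditional probability bounded below in terms of $k$, the cell $c_{n+1}$ and all its depth-$k$ subcells are open.

This therefore happens for infinitely many $n$, almost surely, for all $v$ and $k$ simultaneously. The set $O$ contains a vertex $v$ of some terminal cluster. For large $n$ as above, the depth-$k$ vertices of $c_{n+1}$ are joined to $v$ and lie in $O$.
\end{proof}

\begin{lemma}\label{l:compact}
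If the sets $V_k\subseteq K_1$ embed in $K_2$ with bounded distortion, then $K_1$ has a bi-Lipschitz embedding in $K_2$.
\end{lemma}
\begin{proof}
Let $f_k:V_k\to K_2$ satisfy $r_kd(x,y)\le d(f_k(x),f_k(y))\le Lr_kd(x,y)$. Then $r_k\le D_2$. Let $s_k$ be the largest cell size in $K_2$ not exceeding $r_k$, so that $s_k\le r_k\le\ell_2D_2s_k$. The vertices of $K_2$ at the corresponding level are $s_k$-separated.

The image of a terminal geodesic of $\Xi_1^k$ is a chain with steps $o(s_k)$, whose ends are at least $s_k$ apart. For large $k$, it therefore contains a point $f_k(x_k)$ at distance greater than $s_k/4$ from all these vertices.

Fix $j$ with $L\ell_2D_2D_1\ell_1^{-j}<1/4$. The points of $V_k$ in a level-$j$ cell containing $x_k$ are then mapped into one cell of size $s_k$. Rescaling both cells gives maps $V_{k-j}\to K_2$ with uniform bi-Lipschitz constants. A diagonal subsequence converges on $\bigcup_nV_n$, and the limit extends to $K_1$.
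\end{proof}

\begin{lemma}\label{l:open}
If each of $K_1,K_2$ has a bi-Lipschitz embedding in the other, then \textup{(iii)} holds.
\end{lemma}
\begin{proof}
The box dimensions agree. Let $h:K_1\to K_2$ be $L$-bi-Lipschitz, and put $X:=h(K_1)$.

For each $k$, there is a cell $c_k$ of $K_2$, of level at least $k$, all of whose depth-$k$ subcells meet $X$. Otherwise, for every $j$, the set $X$ would be covered by $m_2^k(m_2^k-1)^j$ cells of level $k(j+1)$, and its dimension would be too small. Let $r_k$ be the size of $c_k$.

For large $k$, choose $z_k\in X\cap c_k$ at distance at least $r_k/3$ from both terminals. Let $a_k$ be a cell of $K_1$ containing $h^{-1}(z_k)$, of the largest size $s_k$ such that $LD_1s_k<r_k/3$. Then $h(a_k)\subseteq c_k$ and $s_k\asymp r_k$. If $w_k$ is the midpoint of a terminal geodesic of $a_k$, then $a_k$ contains the open ball $B(w_k,s_k/2)$. Hence
\[
h(a_k)\supseteq X\cap B\bigl(h(w_k),s_k/(2L)\bigr).
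\]
Rescale $a_k$ and $c_k$ to unit size. Along a subsequence, the maps converge uniformly to a bi-Lipschitz embedding $K_1\to K_2$. The rescaled sets $X\cap c_k$ become dense in $K_2$, so the image of the limit contains an open ball. This ball and its preimage satisfy (iii).
\end{proof}

\subsection{From local equivalences to cyclic rotations}\label{ss:rot}

\begin{proposition}\label{p:rot}
Condition \textup{(iii)} implies \textup{(i)}.
\end{proposition}
\begin{proof}
Use the $L$-bi-Lipschitz map to identify the two open sets with one topological space $O$. An \emph{$i$-cell} will mean a cell of $K_i$, of positive level, contained in $O$. Open sets contain cells, so $\log m_i/\log\ell_i$ has the same value $d$ for $i=1,2$.

\emph{The cells interlace.} Seen in the other space, a cell of size $r$ is compact and has no isolated points. Its boundary consists of two points at distance at least $r/L$. Lemma~\ref{l:two} gives a constant $\Lambda>1$ such that
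\begin{equation}\label{e:inter}
\text{a cell of size $r$ is a union of cells of the other kind, of any size at most $r/\Lambda$.}
\end{equation}
Give each level-$n$ $i$-cell the mass $m_i^{-n}$. By \eqref{e:inter}, this defines additive masses $\mu_1,\mu_2$ on finite unions of cells of either kind.

\emph{The masses are proportional somewhere.} For a level-$n$ $1$-cell $c$, let $n'$ be the first level with $\ell_2^{-n'}\le\ell_1^{-n}/\Lambda$. Let $N(c)$ count the level-$n'$ $2$-cells in $c$. By \eqref{e:inter}, each of them contains a subcell of $c$ of bounded depth, so $N(c)$ is bounded. The density
\[
w(c):=\frac{\mu_2(c)}{\mu_1(c)}=N(c)\,m_1^nm_2^{-n'}=N(c)\bigl(\ell_1^n\ell_2^{-n'}\bigr)^d
\]
is therefore bounded. For depth-one subcells $c'$ of $c$, the ratios $w(c')/w(c)$ take only finitely many values. Choose $\eta>0$ so that none of these values lies in $(1,1+\eta)$, and choose $c_0$ with $(1+\eta)w(c_0)>\sup w$.

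No depth-one subcell of $c_0$ has larger density than $c_0$. Since $w(c_0)$ is the average of their densities, all are equal to it. By induction, every subcell of $c_0$ has the same density $w$. By \eqref{e:inter}, $\mu_2=w\mu_1$ on all cells of both kinds in $c_0$.

Two subcells of $c_0$ at different levels have the same value of $N$. This gives $m_1^u=m_2^v$ for some $u,v\ge1$, and hence $\ell_1^u=\ell_2^v$. Replacing the rules by these powers, we may assume that they have the same $m$ and $\ell$.

\emph{The two factors.} Choose $j$ with $\ell^j\ge\Lambda$, and a $1$-cell in $c_0$, of level $n$. For $k\ge0$, let $\mathcal P_k$ be its partition into cells of level $n+kj$, using $1$-cells for even $k$ and $2$-cells for odd $k$. Each partition refines the previous one.

For $c\in\mathcal P_k$, the members of $\mathcal P_{k+2}$ in $c$ are the edges of a copy of $R_1^{\circ2j}$ if $k$ is even, and of $R_2^{\circ2j}$ if $k$ is odd. Those lying in a given $b\in\mathcal P_{k+1}$ form a module, since all their attachments belong to $\partial b$. As $\mu_2=w\mu_1$, this module has $m^j/w$ edges for even $k$ and $wm^j$ edges for odd $k$.

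Let $G_c$ be the quotient, whose edges are the members of $\mathcal P_{k+1}$ in $c$. By Lemma~\ref{l:unique}, all $G_c$ with $k$ even are copies of one symmetric network $Z$. All those with $k$ odd are copies of one symmetric network $Y$. Finally, the module belonging to $b$ is $G_b$ itself. Taking $k=0$ and $k=1$ gives $R_1^{\circ2j}=Y\circ Z$ and $R_2^{\circ2j}=Z\circ Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Assume (i). Then
\begin{equation}\label{e:shift}
Z\circ\Xi_1^{an}=\Xi_2^{bn}\circ Z .
\end{equation}
The left side is quasi-isometric to $\Xi_1^{an}$, with constants depending only on $Z$. The right side contains $\Xi_2^k$ isometrically for $k\le bn$. Together with the symmetric statement, this proves (ii).

By \eqref{e:shift}, $K_1$ consists of rescaled copies of $K_2$, glued along $Z$. Uniqueness of the interior fixed points gives $\varphi_Z(p_{c,2})=p_{c,1}$ and $\varphi_Y(p_{c,1})=p_{c,2}$. We can therefore couple percolation consistently on
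\[
Z,\quad Y\circ Z,\quad Z\circ Y\circ Z,\quad\dots,
\]
with parameters alternating between $p_{c,2}$ and $p_{c,1}$. The terms with parameter $p_{c,1}$ give critical percolation on the first lattice. The others give independent critical percolation on the copies of the second.

Condition on $Z$ being crossed, and choose the first edge of its terminal cluster in a fixed ordering. The part of $\cl^{(1)}$ in the corresponding copy of $K_2$ is a rescaled sample of $\cl^{(2)}$. Removing its two terminals leaves a relatively open set. This proves (iv), and (iv) implies (v).

Under (ii), restrict the map on $\Xi_1^{k+j}$ to $V_k$, where $\ell_1^j\ge2LA$. These restrictions have bounded distortion. Under (v), Lemma~\ref{l:full} gives embeddings of the sets $V_k$ with bounded distortion. In either case the same holds with the rules exchanged. Lemmas~\ref{l:compact} and~\ref{l:open} yield (iii), and Proposition~\ref{p:rot} yields (i).
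\end{proof}

\begin{corollary}\label{c:exp}
Classical lattices that embed quasi-isometrically in each other have commensurate scales and the same exponents $(\beta,\nu,\delta,\eta_{\mathrm{av}})$. One set of these four exponents can be shared by infinitely many lattices, no two of which are equivalent in the sense of Theorem~\ref{t:class}.
\end{corollary}
\begin{proof}
Condition (i) gives $\ell_1^a=\ell_2^b$. Powers and cyclic rotations preserve the exponents, by \cite[Theorem~3.9, Lemma~3.11, Proposition~4.7]{N}. The lattices in \cite[Theorem~5.6]{N} have equal exponents and pairwise incommensurate scales.
\end{proof}

\begin{example}
The class of the diamond rule $R_\diamond$ consists exactly of its powers. To see this, write $R_\diamond=\mathsf P\circ\mathsf B$, where $\mathsf B$ is a double edge. By Lemma~\ref{l:unique}, a quotient of $R_\diamond^{\circ b}$ by modules of equal size is $R_\diamond^{\circ k}$ or $\mathsf B\circ R_\diamond^{\circ k}$. Only the former is simple, and for it the vertex set determines the modules.

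Now suppose that $R^{\circ a}=Y\circ Z$ and $R_\diamond^{\circ b}=Z\circ Y$. The graph $Y$ is simple, so $Y$ and $Z$ are powers of $R_\diamond$. Thus $R$ is a simple quotient of $R^{\circ a}=R_\diamond^{\circ b}$, and is a power as well.
\end{example}

\section{Julia sets and log-periodic amplitudes}\label{s:amp}

Exact renormalisation makes critical amplitudes periodic, but a periodic function may be constant, and the observed oscillations are very small~\cite{DIL}. Costin and Giacomin~\cite{CG} proved nonconstancy for the quadratic pinning model. Bleher and Lyubich~\cite{BL} analysed the complex singularities of the Ising free energy on diamond lattices. We need an argument that works for every rule. The standard facts of complex dynamics used below can be found in~\cite{M}.

\subsection{Amplitudes and the critical basin}

There is a unique entire function $F$ with
\[
F(\lambda x)=\varphi(F(x)),\qquad F(0)=p_c,\qquad F'(0)=-1 .
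\]
It decreases from $1$ to $0$ along the real line. We write $x(z)$ for its inverse on a small disc about $p_c$, so that $x(p)\sim p_c-p$.

Put $\nu:=\log\ell/\log\lambda$. Since $\xi\circ\varphi=\xi/\ell$, we have
\begin{equation}\label{e:Axi}
\xi(F(x))=x^{-\nu}A_\xi(\log x)\qquad(x>0),
\end{equation}
where $A_\xi$ is continuous, positive and $\log\lambda$-periodic.

By \cite[Proposition~A.3]{N}, $\kappa$ is the unique bounded solution on $[0,1]$ of
\begin{equation}\label{e:kappa}
m\kappa-\kappa\circ\varphi=h,\qquad h:=\frac{m-1}{|V(R)|-2}\,h_R .
\end{equation}
Here $h_R(p)$ is the expected number of clusters of $R$ that avoid both terminals, a polynomial of degree at most $m$. The series $\kappa=\sum_{n\ge0}m^{-n-1}h\circ\varphi^n$ is holomorphic on the basins of $0$ and $1$.

Put $\omega:=\log m/\log\lambda$ and expand $h(F(x))=\sum_jh_jx^j$. Define the entire function
\[
E(x):=\sum_{j\ne\omega}\frac{h_jx^j}{m-\lambda^j}.
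\]
Let $\gamma:=-h_\omega/(m\log\lambda)$ if $\omega$ is an integer, and $\gamma:=0$ otherwise. Equation~\eqref{e:kappa} gives
\begin{equation}\label{e:Akappa}
\kappa(F(x))=E(x)+\gamma x^\omega\log|x|+|x|^\omega A_\pm(\log|x|)\qquad(\pm x>0),
\end{equation}
where $A_+$ and $A_-$ are continuous and $\log\lambda$-periodic. We call $A_\xi,A_+,A_-$ the \emph{amplitudes}.

We use the following theorem.

\begin{theorem}[Roesch and Yin~\cite{RY}]
A bounded Fatou component of a polynomial which is not eventually mapped to a Siegel disc is a Jordan domain.
\end{theorem}

Let $\Omega$ be the immediate basin of $0$, which contains $[0,p_c)$. Its Riemann map $T:\D\to\Omega$, with $T(0)=0$ and $T'(0)>0$, extends to a homeomorphism of the closures. It conjugates $\varphi$ to a Blaschke product of degree at least $\ell$, whose Julia set is the unit circle.

We say that $\varphi$ is of \emph{monomial type} if $0$ is its only zero in $\Omega$. Let $V$ be the image under $T$ of the part of $\D$ in a small disc about $T^{-1}(p_c)$. Then $V$ is simply connected, the function $x(z)$ is defined and nonzero on it, and it contains a real interval $I$ ending at $p_c$.

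The iterated preimages of a point in a Julia set are dense in that set. Also, high iterates of an open set meeting the Julia set cover any given nonexceptional point. Applied to the Blaschke product, these facts give the following.
\begin{enumerate}[label=(J\arabic*),nosep]
\item The iterated preimages of $p_c$ in $\partial\Omega$ are dense in $\partial\Omega$.
\item Let $z\in\Omega$, with $z\ne0$ if $\varphi$ is of monomial type. The number of solutions of $\varphi^n(\zeta)=z$ in $V$ tends to infinity with $n$.
\end{enumerate}
The corresponding statements hold for the immediate basin of $1$.

Let $B$ be the B\"ottcher coordinate near $0$, with $B\circ\varphi=B^\ell$ and $B'(0)>0$. For $0<p<p_c$ and large $n$,
\begin{equation}\label{e:bot}
B(\varphi^n(p))=\exp\bigl(-\ell^n/\xi(p)\bigr).
\end{equation}
In monomial type the Blaschke product is $w^\ell$, and $T=B^{-1}$ near $0$. The function $H(y):=T(e^{-y})$ is then continuous on $\re y\ge0$ and $2\pi i$-periodic, and
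\begin{equation}\label{e:H}
H(\ell y)=\varphi(H(y)),\qquad H(1/\xi(p))=p,\qquad H(0)=p_c .
\end{equation}

\subsection{Semiconjugacies are algebraic}

Let $\mathcal Z$ be the countable set of iterated preimages of $0$ under $\varphi$.

\begin{lemma}\label{l:picard}
Let $\pi$ be nonconstant and holomorphic, and suppose that $\pi\circ g=\varphi\circ\pi$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item It is impossible that $\pi:\C^*\to\C$ and $g(w)=cw^k$ with $|k|\ge2$.
\item If $\pi$ is entire and $g$ is a polynomial of degree at least two, then $\pi$ is a polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\varphi(1)=1$ and $\varphi'(1)=0$, the polynomial $\varphi$ is not a monomial. Hence $\mathcal Z$ is infinite. The B\"ottcher coordinate shows that $0$ is isolated in $\mathcal Z$, and therefore so is every other point of $\mathcal Z$.

For a point $w$, consider the points $w'$ with $g^n(w')=g^n(w)$ for some $n$. If $\pi(w)\in\mathcal Z$, then $\pi(w')\in\mathcal Z$ for all of them. As $\pi$ is nonconstant, they cannot accumulate at $w$.

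They do accumulate at $w$ for every $w$ in case (a). In case (b) they do so for every large $w$, by the B\"ottcher coordinate of $g$ at infinity. So $\pi$ omits $\mathcal Z$ on $\C^*$ in the first case, and near infinity in the second. Picard's theorems finish the proof.
\end{proof}

\begin{lemma}\label{l:rough}
In monomial type, $H$ does not extend holomorphically across any point of the imaginary axis.
\end{lemma}
\begin{proof}
Suppose that it extends to a disc $\Delta$ centred on the axis. By \eqref{e:H} and periodicity, it extends to all the discs $\ell^n\Delta+2\pi ik$. The extensions agree, because any two of these discs intersect in a connected set that is empty or meets the right half-plane. Together with the half-plane, the discs cover $\C$. Thus $T$ extends holomorphically to $\C^*$, with $T(w^\ell)=\varphi(T(w))$. This contradicts Lemma~\ref{l:picard}(a).
\end{proof}

A \emph{branch} of a nonconstant entire map $\Psi:\C\to\C^2$ is the irreducible germ of curve traced by $\Psi$ near some point of $\C$. The next construction is that of Buff and Epstein~\cite{BE} and Inou~\cite{I}, in the form we need.

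\begin{lemma}[Also see \cite{BE,I}]\label{l:descent}
Let $P(z,z')=(\varphi(z),Q(z,z'))$ be a polynomial map whose fibres have bounded cardinality. Let $\Psi:\C\to\C^2$ be entire, with nonconstant first coordinate, and suppose that $\Psi(\mu x)=P(\Psi(x))$ for some $\mu>1$. Assume that an iterate of $P$ sends two distinct branches of $\Psi$ to the same branch.

Then there are a polynomial $g$ of degree $m$ and entire maps $\psi:\C\to\C$ and $\pi=(\pi_1,\pi_2):\C\to\C^2$ with
\[
\Psi=\pi\circ\psi,\qquad \psi(\mu x)=g(\psi(x)),\qquad \pi\circ g=P\circ\pi .
\]
Moreover, $\pi_1$ is a polynomial, and $\pi$ is injective outside a countable set.
\end{lemma}
\begin{proof}
The branches form a Riemann surface $\Gamma$. Its charts are the uniformising parameters of the branches, and it is Hausdorff by the identity theorem. Let $\psi:\C\to\Gamma$ send a point to its branch, and let $\pi:\Gamma\to\C^2$ send a branch to its centre. Distinct branches with the same centre meet only there, so $\pi$ is injective outside a countable set.

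The map $P$ acts on branches and induces a holomorphic map $g:\Gamma\to\Gamma$ satisfying the displayed identities. All but countably many fibres of $g$ inject into fibres of $P$. Since $g$ is open, all its fibres have bounded cardinality.

The surface $\Gamma$ is noncompact because $\pi_1$ is nonconstant. It is not hyperbolic because $\psi$ is nonconstant. Hence it is $\C$ or $\C^*$, and $g$ is respectively a polynomial or of the form $cw^k$. By hypothesis $g$ is not injective, so its degree is at least two. Lemma~\ref{l:picard} excludes $\C^*$ and shows that $\pi_1$ is a polynomial. Comparing degrees gives $\deg g=m$.
\end{proof}

\subsection{The amplitudes oscillate}

\begin{theorem}\label{t:osc}
For every classical rule, none of $A_\xi,A_+,A_-$ is constant.
\end{theorem}
\begin{proof}
\emph{The correlation length.} Suppose that $1/\xi(F(x))=cx^\nu$. In monomial type, \eqref{e:H} gives $H(y)=F((y/c)^{1/\nu})$ for $y>0$, and hence for $\re y>0$. The right side extends across $y=i$, contrary to Lemma~\ref{l:rough}.

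Otherwise, by (J2), some path in $V$ joins $I$ to a point of $\mathcal Z$. For large $n$, the iterate $\varphi^n$ maps this path into the domain of $B$, and its endpoint to $0$. By \eqref{e:bot} and analytic continuation,
\[
B(\varphi^n(z))=\exp\bigl(-\ell^ncx(z)^\nu\bigr)
\]
along the path. The right side never vanishes, a contradiction.

\emph{A constant amplitude makes $\kappa$ a Puiseux series.} Suppose that $A_+$ is constant. The proof for $A_-$ is the same, using the basin of $1$ and replacing $x$ by $-x$. Formula~\eqref{e:Akappa} continues from $I$ to
\[
\kappa(z)=E(x(z))+x(z)^\omega\bigl(\gamma\log x(z)+A_+\bigr)\qquad(z\in V).
\]
By (J1), choose $z_1\in\partial\Omega\setminus\{p_c\}$ with $\varphi^n(z_1)=p_c$, so close to $p_c$ that $V$ contains all points of $\Omega$ near $z_1$. Since $x(z_1)\ne0$, the formula extends $\kappa$ holomorphically across $z_1$.

The Blaschke product is a local homeomorphism at the circle. So for $p\in I$ near $p_c$ there is a continuous solution $\zeta(p)\in\Omega$ of $\varphi^n(\zeta)=p$, tending to $z_1$ as $p\uparrow p_c$. It is a convergent power series in $x(p)^{1/k}$, where $k$ is the local degree of $\varphi^n$ at $z_1$. By \eqref{e:kappa}, $\kappa(p)$ equals $m^n\kappa(\zeta(p))$ plus a polynomial in $\zeta(p)$.

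Consequently $\kappa(F(u^k))=E_*(u)$ for small $u>0$, where $E_*$ is holomorphic at $0$. The equation
\[
E_*(\lambda^{1/k}u)=mE_*(u)-h(F(u^k))
\]
extends $E_*$ to an entire function.

\emph{The free energy would be affine.} Take $\Psi(u):=(F(u^k),E_*(u))$ and $P(z,z'):=(\varphi(z),mz'-h(z))$. The graph of $\kappa$ over $V$ lies on $\Psi$, and $P$ preserves the graph of $\kappa$ over $\Omega$. By (J2), two points of $V$ have the same image under an iterate of $\varphi$. Lemma~\ref{l:descent} therefore applies and gives
\[
\pi_2\circ g=m\pi_2-h\circ\pi_1 .
\]
If $M(r):=\max_{|w|\le r}|\pi_2(w)|$, this implies $M(r^{3/2})\le mM(r)+r^{C}$ for some $C$ and all large $r$. So $\pi_2$ has polynomial growth and is a polynomial. Since $\deg h\le m=\deg g$, we also get $\deg\pi_2\le\deg\pi_1$.

Let $\bar\kappa(z)$ be the mean of $\pi_2$ over $\pi_1^{-1}(z)$, counted with multiplicity. This is a polynomial of degree at most one. The map $P$ is injective on vertical lines, and $\pi$ is injective outside a countable set. Hence, for generic $z$, the map $g$ sends $\pi_1^{-1}(z)$ bijectively to $\pi_1^{-1}(\varphi(z))$. It follows that $\bar\kappa$ solves \eqref{e:kappa}, and uniqueness gives $\kappa=\bar\kappa$.

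As $\kappa(0)=1$ and $\kappa(1)=0$, we would have $\kappa'(0)=-1$. However, $h_R'(0)=-m$, so \eqref{e:kappa} gives $\kappa'(0)=-(m-1)/(|V(R)|-2)$. This is less than $-1$, because $R$ is connected and contains a cycle.
\end{proof}

In particular, the singular term in \eqref{e:Akappa} is present on both sides of $p_c$ for every rule. Its exponent $\omega$ is $\nu$ times the ambient dimension, as hyperscaling predicts.

\begin{corollary}\label{c:comm}
Suppose that two classical lattices have the same $\nu$, and that one of the three amplitudes is the same for both, up to a translation and a nonzero factor. Then their scales are commensurate.
\end{corollary}
\begin{proof}
A nonconstant continuous function cannot have two rationally independent periods. Hence $\log\lambda_1/\log\lambda_2\in\mathbb Q$. Now use $\log\ell_i=\nu\log\lambda_i$.
\end{proof}

\section{How the correlation length recovers the renormalisation map}\label{s:rigid}

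We now compare two correlation lengths, allowing arbitrary units for length and for $p_c-p$.

\begin{theorem}\label{t:xi}
For classical rules $R_1,R_2$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There are $c,C>0$ such that $\xi_1(p_{c,1}-t)\sim C\xi_2(p_{c,2}-ct)$ as $t\downarrow0$.
\item There are $a,b\ge1$, complex polynomials $g,\pi_1,\pi_2$ and a fixed point $w_c$ of $g$ such that
\[
\varphi_1^a\circ\pi_1=\pi_1\circ g,\qquad \varphi_2^b\circ\pi_2=\pi_2\circ g,\qquad
\pi_i(w_c)=p_{c,i},\qquad \pi_i'(w_c)>0 .
\]
\end{enumerate}
When \textup{(b)} holds, $\ell_1^a=\ell_2^b$, $m_1^a=m_2^b$ and $\lambda_1^a=\lambda_2^b$.
\end{theorem}

Condition (i) of Theorem~\ref{t:class} gives (b), with $g=\varphi_2^b$, $\pi_1=\varphi_Z$ and $\pi_2$ the identity.

Related rigidity theorems start from an algebraic relation between Poincar\'e functions~\cite{P}, or from a local isomorphism between Julia sets~\cite{DFG,JX}. The correlation length provides neither, since it sees only one attracting basin. The main difficulty is to show that the unit $C$ is rational.

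\subsection{Rationality of the unit of length}

Assume (a), and put $y_i(x):=1/\xi_i(F_i(x))$. By \eqref{e:Axi}, the logarithm of $y_2(cx)/y_1(x)$ is a linear function of $\log x$ plus an almost periodic one. It converges to $\log C$ as $x\downarrow0$, so it is constant. In particular $\nu_1=\nu_2$, and Corollary~\ref{c:comm} applies.

After passing to powers of the rules, we may assume that they have the same $\lambda$ and $\ell$. Replace $F_2(x)$ by $F_2(cx)$, and let $\sigma:=F_2\circ F_1^{-1}$, which is univalent near $p_{c,1}$. Let $V,I,\mathcal Z$ refer to the first rule, with $V$ inside the domain of $\sigma$. Then
\begin{equation}\label{e:sigma}
1/\xi_2(\sigma(p))=C/\xi_1(p)\qquad(p\in I).
\end{equation}
Take a compact path in $V$ starting on $I$. By \eqref{e:bot} and analytic continuation, for all large $n$,
\begin{equation}\label{e:star}
\varphi_2^n(\sigma(z))=B_2^{-1}\bigl(B_1(\varphi_1^n(z))^C\bigr)
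\end{equation}
holds along the path until it meets $\mathcal Z$.

The third step of the next proof uses the counting of inverse branches from~\cite{L}. That step is a version of the zero-variance rigidity of basin boundaries in~\cite{Z}.

\begin{lemma}\label{l:rat}
The number $C$ is rational.
\end{lemma}
\begin{proof}
Suppose first that $\varphi_1$ is not of monomial type. By (J2), choose a path that meets $\mathcal Z$ only at its endpoint $z_0$. By \eqref{e:star}, the functions $B_2\circ\varphi_2^n\circ\sigma$ and $B_1\circ\varphi_1^n$ are both holomorphic at $z_0$ and vanish there. The ratio of their orders of vanishing is $C$. The same argument applies with the rules exchanged.

We may therefore assume that both maps are of monomial type. Suppose that $C$ is irrational. Write $\varphi:=\varphi_1$, $m:=m_1$, $H:=H_1$ and $\widetilde H(y):=H_2(Cy)$. By \eqref{e:H} and \eqref{e:sigma}, there is $\delta>0$ such that
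\begin{equation}\label{e:HH}
\widetilde H=\sigma\circ H\qquad\text{for }0<\re y\le\delta,\ |\im y|\le\delta .
\end{equation}
For a locally injective function $f$, put $\mathcal Nf:=f''/f'$. Then $\mathcal N(f\circ g)=(\mathcal Nf\circ g)\,g'+\mathcal Ng$. Define
\[
N_n(y):=\ell^{-n}(\mathcal NH)(y/\ell^n),\qquad
\widetilde N_n(y):=\ell^{-n}(\mathcal N\widetilde H)(y/\ell^n).
\]
These functions have periods $2\pi i\ell^n$ and $2\pi i\ell^n/C$. Let $\langle u\rangle_t$ be $1/t$ times the area integral of $|u|$ over $\{1\le\re y\le\ell,\ 0\le\im y\le t\}$. Let $\langle u\rangle$ be its limit as $t\to\infty$.

\emph{Step 1: the increments are summable.} By \eqref{e:H},
\[
N_{n-1}(y)-N_n(y)=\ell^{-n}f(y/\ell^n),\qquad f:=\sum_q\frac{H'}{H-q},
\]
where $q$ runs over the critical points of $\varphi$, with multiplicity. A change of variables gives
\[
\sum_{n\ge1}\langle N_{n-1}-N_n\rangle=\frac1{2\pi}\int_S|f|,\qquad
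S:=\{0<\re y<1,\ 0<\im y<2\pi\}.
\]
The only critical point in $\Omega$ is $0$. Koebe's estimates therefore give $|H-q|\ge c_0(\re y)^2$ on $S$, for some $c_0>0$ and all $q$. Since $H$ is injective on $S$, the Cauchy--Schwarz inequality yields
\[
\int_S\frac{|H'|}{|H-q|}\le
\Bigl(\int_\Omega|z-q|^{-7/4}\Bigr)^{1/2}\Bigl(\int_S|H-q|^{-1/4}\Bigr)^{1/2}<\infty .
\]
The same argument applies to $\widetilde H$. Hence
\[
\varepsilon_k:=\sum_{n>k}\bigl(\langle N_{n-1}-N_n\rangle+\langle\widetilde N_{n-1}-\widetilde N_n\rangle\bigr)\longrightarrow0\qquad(k\to\infty).
\]

\emph{Step 2: incommensurate periods force $\langle N_k\rangle\to0$.} Take $t=\delta\ell^n$ with $n>k$. The periods of the first $n$ increments are at most a constant times $t$. Thus
\[
\langle N_k-N_n\rangle_t+\langle\widetilde N_k-\widetilde N_n\rangle_t\le C'\varepsilon_k,
\]
where $C'$ depends only on $\delta$ and $C$. By \eqref{e:HH}, on the region of integration,
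\[
\widetilde N_n(y)-N_n(y)=(\mathcal N\sigma)(H(y/\ell^n))\,\ell^{-n}H'(y/\ell^n).
\]
This tends to zero uniformly, by Cauchy's estimate and the uniform continuity of $H$. Letting $n\to\infty$ gives $\langle N_k-\widetilde N_k\rangle\le C'\varepsilon_k$.

Since $C$ is irrational, Weyl's equidistribution theorem lets us compute this mean by averaging the two functions independently over their periods. The mean of $\widetilde N_k$ over a vertical period is $-C\ell^{-k}$, because $\mathcal NH_2(y)$ is a power series in $e^{-y}$ with constant term $-1$. Jensen's inequality now gives
\[
\langle N_k\rangle\le C'\varepsilon_k+C(\ell-1)\ell^{-k}\longrightarrow0 .
\]

\emph{Step 3: $H$ extends across the axis.} Choose $n_0$ with $m\sum_{n\ge n_0}\ell^{-n}<1/2$. Choose a real $t_*$ and a disc $\Delta$ about $H(it_*)$ that contains no critical value of $\varphi^{n_0}$. Let $U$ be a small open right half-disc centred at $it_*$, with $H(U)\subseteq\Delta$.

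Call a residue $k$ modulo $\ell^n$ \emph{good} if $\varphi^n$ has an inverse branch $\psi_{n,k}$ on $\Delta$ with
\[
\psi_{n,k}(H(y))=H\bigl((y+2\pi ik)/\ell^n\bigr)\qquad(y\in U).
\]
All residues are good for $n=n_0$. Distinct good residues give distinct inverse branches, whose images are disjoint. Fewer than $m$ of these images contain a critical value of $\varphi$. For every other good residue, all its lifts modulo $\ell^{n+1}$ are good. The proportion of bad residues thus grows by at most $m\ell^{-n}$ at step $n$, and it stays below $1/2$.

Fix a closed disc $W\subseteq U$ inside a strip $\ell^{-s}\le\re y\le\ell^{1-s}$, with $s$ an integer. Since $N_n(y)=\ell^sN_{n+s}(\ell^sy)$, we have
\[
\ell^{-n}\sum_{k\bmod\ell^n}\int_W|N_n(y+2\pi ik)|\le2\pi\langle N_{n+s}\rangle\longrightarrow0 .
\]
For a good residue, $N_n(y+2\pi ik)=\mathcal N(\psi_{n,k}\circ H)(y)$ on $U$. So there are good residues $k_n$ with $\int_W|\mathcal N(\psi_{n,k_n}\circ H)|\to0$.

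Normalise the univalent maps $\psi_{n,k_n}$ by affine maps, and pass to a univalent limit $\psi_\infty$ on $\Delta$. Then $\mathcal N(\psi_\infty\circ H)=0$ on $W$, so $\psi_\infty\circ H$ is affine on $U$. Composing this affine function with $\psi_\infty^{-1}$ extends $H$ across $it_*$. This contradicts Lemma~\ref{l:rough}.
\end{proof}

\subsection{The common polynomial}

\begin{proof}[Proof of Theorem~\ref{t:xi}]
Assume (a), keep the normalisations above, and write $C=r/s$ with positive integers $r,s$. Put $\Psi:=(F_1,F_2)$ and $P(z,z'):=(\varphi_1(z),\varphi_2(z'))$. The graph of $\sigma$ lies on $\Psi$.

By (J2), there are $s+1$ distinct points of $V\setminus\mathcal Z$ with the same image under some $\varphi_1^n$. Join them to $I$ by paths in $V\setminus\mathcal Z$, and increase $n$ until \eqref{e:star} holds along all these paths. Then $P^n$ sends each of the $s+1$ corresponding branches to the graph of a determination of $B_2^{-1}(B_1^{r/s})$ at one nonzero point. There are at most $s$ determinations, so two of the images coincide.

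Lemma~\ref{l:descent} gives $g,\psi,\pi_1,\pi_2$, and Lemma~\ref{l:picard}(b) shows that $\pi_2$ is also a polynomial. The point $w_c:=\psi(0)$ is fixed by $g$, and $\pi_i'(w_c)\psi'(0)=F_i'(0)<0$. A linear change of coordinate makes $\psi'(0)=-1$, and (b) follows.

Conversely, assume (b). Then $\deg g=m_1^a=m_2^b$ and $g'(w_c)=\lambda_1^a=\lambda_2^b=:\mu$. Let $\psi$ be the entire solution of $\psi(\mu x)=g(\psi(x))$ with $\psi(0)=w_c$ and $\psi'(0)=-1$. By uniqueness,
\[
\pi_i(\psi(x))=F_i(c_ix),\qquad c_i:=\pi_i'(w_c),
\]
where the $F_i$ have their original normalisation. Both functions tend to $0$ as $x\to+\infty$. The limit set of $\psi(x)$ is then connected and finite, so it is a single common zero of $\pi_1$ and $\pi_2$. Let $k_1,k_2$ be its multiplicities.

By \eqref{e:bot}, $y_i(x)=-\log F_i(x)+O(1)$ as $x\to+\infty$. Hence $y_2(c_2x)/y_1(c_1x)\to k_2/k_1$. Replacing $x$ by $\mu x$ multiplies this ratio by $\ell_2^b/\ell_1^a$. Therefore $\ell_1^a=\ell_2^b$ and the ratio is constant, which gives (a).
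\end{proof}

\subsection{Discussion}

There are three levels of agreement between lattices. Exponents record growth rates and forget the scale. The correlation length records the scale and the renormalisation map. The scaling limit records the substitution itself, up to powers and rotation. Commensurability fails at the first level and holds at the other two, with no arithmetic hypothesis.

The metric cannot be dropped from Theorem~\ref{t:class}. The rules $R_{19}$ and $R_{661}$ are obtained from one edge by repeatedly replacing some of the edges by the Wheatstone bridge $W$. Their cells are therefore arbitrarily fine subfamilies of the cells of $K_W$, with the same incidences, and both limit spaces are homeomorphic to $K_W$. All three critical points equal $1/2$, so the coupled critical configurations on the cells of $K_W$ restrict to those of either rule. The two critical clusters thus have the same law up to a homeomorphism. By Theorem~\ref{t:class}, they almost surely have no bi-Lipschitz equivalent nonempty open subsets. By Corollary~\ref{c:comm}, none of their three amplitudes can be matched.

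We leave the following questions open.
\begin{enumerate}[leftmargin=*]
\item Does the cluster-size distribution exactly at $p_c$ always have a nonconstant amplitude? Our results on $\kappa$ concern the near-critical distribution. At $p_c$ the relevant renormalisation acts on several variables, and the proofs above do not apply.
\item Does the amplitude of the percolation probability always oscillate? Does it, or the amplitude of the free energy, determine the renormalisation map?
\item Is there a classification like Theorem~\ref{t:class} for substitutions with several edge colours?
\end{enumerate}

\end{document}
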